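\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Faithful tropicalizations in degree $2g+1$]
{Faithful tropicalizations associated to linear systems of degree at least $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected smooth projective curve of genus $g$ over an
algebraically closed, complete, non-trivially valued nonarchimedean field.
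Kawaguchi and Yamaki proved that every skeleton of the Berkovich space
$X^{\an}$ is faithfully tropicalized by global sections of any line bundle of
degree at least $\max\{2g+1, 3g-1\}$. We give a short proof of their theorem by
counting slopes. The proof treats all genera and all skeleta at once, and it
shows that degree $2g+1$ is enough. This bound is optimal for every $g$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a connected smooth projective curve $X$ of genus $g$, every line bundle of
degree at least $2g+1$ is very ample. The purpose of this paper is to prove, by
a short argument, that the tropical counterpart of this statement holds with the
same bound.

Suppose that $X$ is defined over an algebraically closed field $K$, complete for
a non-trivial nonarchimedean absolute value. A skeleton $\Gamma$ of the
Berkovich space $X^{\an}$ is a metric graph in $X^{\an} \setminus X(K)$, and it
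may have ends. To nonzero global sections $s_0, \ldots, s_N$ of a line bundle
$L$ one attaches the map
\begin{equation}
\label{eqn:phi}
  \varphi = (-\log|s_0| : \cdots : -\log|s_N|) \colon
  X^{\an} \longrightarrow \TT\PP^N
\end{equation}
to tropical projective space. If the sections can be chosen so that $\varphi$
maps $\Gamma$ homeomorphically onto its image and preserves the integral
structures, then $L$ is said to \emph{admit a faithful tropicalization of
$\Gamma$} (see \S\ref{subsec:faithful}).

The main theorem of Kawaguchi--Yamaki \cite[Theorem~1.2]{KY} states that $L$
admits a faithful tropicalization of every skeleton when $\deg(L) \geq t(g)$,
where $t(0) = 1$, $t(1) = 3$, and $t(g) = 3g-1$ for $g \geq 2$. They show that
$t(g)$ cannot be lowered for $g \leq 2$, and they leave the following question
open for $g \geq 3$.

\begin{Question}[{\cite[Question~1.4]{KY}}]
\label{question:best}
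Find the least integer $d_{\mathrm{best}}(g)$ such that, on every curve of genus
$g$ over $K$, every line bundle of degree at least $d_{\mathrm{best}}(g)$ admits
a faithful tropicalization of every skeleton.
\end{Question}

Since $t(g) \geq 2g+1$ for all $g \geq 0$, our main result contains their
theorem.

\begin{Theorem}
\label{thm:main}
Let $X$ be a connected smooth projective curve of genus $g \geq 0$ over $K$.
Every line bundle $L$ over $X$ with $\deg(L) \geq 2g+1$ admits a faithful
tropicalization of every skeleton $\Gamma$ of $X^{\an}$.
\end{Theorem}

The corollary below was obtained in \cite[Corollary~1.3]{KY} for $m \geq 3$.

\begin{Corollary}
If $g \geq 3$ and $m \geq 2$, or if $g = 2$ and $m \geq 3$, then
$\omega_X^{\otimes m}$ admits a faithful tropicalization of every skeleton of
$X^{\an}$.
\end{Corollary}

Double covers of the projective line show that degree $2g$ does not suffice, so
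we also obtain the answer to Question~\ref{question:best}.

\begin{Theorem}[cf. Proposition~\ref{prop:optimal}]
\label{thm:best}
We have $d_{\mathrm{best}}(g) = 2g+1$ for all $g \geq 0$.
\end{Theorem}

What we actually prove is a statement on possibly incomplete linear systems, in
which the genus does not appear.

\begin{Theorem}
\label{thm:series}
Let $L$ be a line bundle of degree $d$ over $X$, and let $H \subset H^0(X,L)$ be
a subspace of dimension $r+1 \geq 2$. Suppose that $d < 2r$. Then, for every
skeleton $\Gamma$ of $X^{\an}$, there are nonzero $s_0, \ldots, s_N \in H$ for
which the map \eqref{eqn:phi} is a faithful tropicalization of $\Gamma$.
\end{Theorem}

\medskip
We comment on earlier work. Faithful tropicalizations by rational functions,
with no bound on the degree, were constructed by Baker--Payne--Rabinoff
\cite{BPR} for curves and by Gubler--Rabinoff--Werner \cite{GRW} in any
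dimension. The effective theorem of \cite{KY} is proved by choosing divisors on
the minimal skeleton, lifting them to line bundles on suitable semistable
models, and establishing vanishing of cohomology on the special fibers. This is
done separately for the various configurations of edges, vertices, and ends. To
our knowledge, it has been the only proof. For abstract tropical curves, the
bound $2g+1$ for very ampleness is known; see Haase--Musiker--Yu \cite{HMY} and
Amini \cite{Am1}. That does not imply Theorem~\ref{thm:main}, because a member
of a tropical linear system need not lift to a section of $L$.

\medskip
The model for our proof is a classical count. A non-degenerate curve in $\PP^r$
has degree at least $r$, so a linear system of degree $d$ and dimension $r$ maps
$X$ onto its image with degree at most $d/r$. For the tropical version, put
$F_i = -\log|s_i/s_0|$, and define the \emph{width} of a tangent direction of
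$\Gamma$ as the difference between the largest and the smallest slope of
$F_0, \ldots, F_N$ in that direction. We prove two facts.
\begin{enumerate}
\item[(A)] One can choose finitely many sections in $H$ so that the $F_i$ have
at least $r+1$ distinct slopes in every tangent direction of $\Gamma$
(Proposition~\ref{prop:slopes}).
\item[(B)] Widths taken at distinct points of one fiber of $\varphi$ add up to
at most $d$ (Proposition~\ref{prop:width}).
\end{enumerate}
By (A), every width is at least $r$, and on an edge that $\varphi$ stretches by
a factor $m$ it is at least $mr$. If $d < 2r$, then (B) leaves room neither for
a stretched edge nor for two points in a fiber.

\begin{Remark}
Both facts have antecedents. That a linear system of dimension $r$ has $r+1$
slopes in each tangent direction is known from Amini--Baker \cite{AB} and Amini
\cite[\S2.1]{Am2}; see also Jensen--Payne \cite[Lemma~2.6]{JP}. We reprove what
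we need with Laurent series. The proof of (B) is a quantitative form of the
argument in \cite[\S3]{HMY} that tropical linear systems are closed under
tropical addition, and (B) is close in spirit to the computation of the degree
of an embedded tropical curve in \cite[\S6]{HMY}. Our contribution is the
observation that the two estimates together force faithfulness.
\end{Remark}

In \S\ref{sec:prelim} we recall the structure of skeleta and the slope formula.
These and the Riemann--Roch theorem on $X$ are the only results that we quote;
no result of \cite{KY} is used. We prove (A) and (B) in \S\ref{sec:slopes},
Theorems~\ref{thm:series} and~\ref{thm:main} in \S\ref{sec:proof}, and
Theorem~\ref{thm:best} in \S\ref{sec:complementary}.

\subsection*{Notation and Conventions}
The field $K$ and the curve $X$ are always as above. There is no restriction on
the characteristic of $K$ or of its residue field. We write
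$v_K = -\log|\cdot|_K$ for the valuation and $\Lambda = v_K(K^\times)$ for the
value group.

\section{Preliminaries}
\label{sec:prelim}

The material on skeleta in this section is standard, and we take it from
\cite{BPR2}.

\subsection{Skeleta}
\label{subsec:skeleta}
Let $Z \subset X(K)$ be a finite set. A \emph{semistable vertex set} for $(X,Z)$
is a finite set $V$ of type~2 points such that $X^{\an} \setminus V$ is a
disjoint union of open balls and finitely many open annuli, with the points of
$Z$ lying in distinct balls. Let $A$ be one of the annuli, or one of the balls
meeting $Z$ with its point of $Z$ removed. In a suitable coordinate $T$ we have
$A = \{0 < -\log|T| < \ell\}$, where $\ell = \infty$ for a punctured ball. An
analytic function $f$ on $A$ has a Laurent expansion
$\sum_{n \in \ZZ} a_n(f) T^n$. For $0 < t < \ell$, a point $\sigma_A(t) \in A$
is defined by
\begin{equation}
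\label{eqn:laurent}
  -\log|f(\sigma_A(t))| = \min_{n \in \ZZ} \{ v_K(a_n(f)) + nt \}.
\end{equation}
The map $\sigma_A$ extends continuously to $[0,\ell] \to X^{\an}$, sending
finite endpoints into $V$ and $\infty$ to the puncture.

The \emph{skeleton} $\Gamma = \Sigma(V,Z)$ is the union of $V$ and the sets
$\sigma_A((0,\ell))$. It is a connected metric graph with vertex set $V$. Its
finitely many \emph{edges} are the sets $\sigma_A([0,\ell]) \setminus Z$, and
$t$ is the length parameter. The unbounded edge leading to $P \in Z$ is the
\emph{end at $P$}. The skeleta of \cite{KY}, which are attached to strictly
semistable pairs, are of this form by \cite[Theorem~4.11]{BPR2}, and their
$\Lambda$-rational points are their type~2 points.

\begin{Proposition}[{\cite[Proposition~3.13]{BPR2}}]
\label{prop:enlarge}
Let $\Gamma = \Sigma(V,Z)$, and let $Z' \subset X(K)$ be a finite set containing
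$Z$. There is a semistable vertex set $V' \supset V$ for $(X,Z')$, and $\Gamma$,
subdivided at $V' \cap \Gamma$, is a metric subgraph of $\Sigma(V',Z')$.
\end{Proposition}

We call $\Sigma(V',Z')$ an \emph{enlargement} of $\Gamma$.

\subsection{The slope formula}
For $x \in \Gamma$, let $T_x\Gamma$ be the finite set of tangent directions of
$\Gamma$ at $x$. The outgoing slope of a function $F$ in the direction $\zeta$
is denoted by $\partial_\zeta F$.

\begin{Theorem}[{\cite[Theorem~5.15]{BPR2}}]
\label{thm:slope}
Let $\Sigma = \Sigma(V,Z)$, let $f \in K(X)^\times$ have all its zeros and poles
in $Z$, and put $F = -\log|f|$.
\begin{enumerate}
\item On each edge of $\Sigma$, the function $F$ is affine with integer slope.
\item For every $x \in \Sigma$, we have
$\sum_{\zeta \in T_x\Sigma} \partial_\zeta F = 0$.
\item On the end at $P \in Z$, the slope of $F$ toward $P$ is $\ord_P(f)$.
\end{enumerate}
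\end{Theorem}

In \cite{BPR2}, the sum in (2) runs over all directions in $X^{\an}$. The
directions leaving $\Sigma$ contribute nothing, since by the same theorem $F$
factors through the retraction to $\Sigma$. Passing to an enlargement, we see
that for any $f \in K(X)^\times$ and any skeleton $\Gamma$, the function
$-\log|f|$ is piecewise affine on $\Gamma$, with integer slopes and finitely
many pieces.

\subsection{Faithful tropicalization}
\label{subsec:faithful}
Given nonzero $s_0, \ldots, s_N \in H^0(X,L)$, we always write
\[
  F_i := -\log|s_i/s_0| \qquad (i = 0, \ldots, N),
\]
so that $F_0 = 0$. On $X^{\an} \setminus X(K)$, the map \eqref{eqn:phi} takes
values in $\RR^N \subset \TT\PP^N$ and equals $(F_1, \ldots, F_N)$. Segments of
rational direction in $\RR^N$ are measured by lattice length. Thus, for
$b \in \RR^N$ and $n \in \ZZ^N$, the map $t \mapsto b + tn$ is an isometry onto
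its image exactly when $n$ is primitive.

\begin{Definition}[{cf. \cite[\S2.7]{KY}}]
The map $\varphi$ is \emph{unimodular} on $\Gamma$ if, after $\Gamma$ is
subdivided at finitely many type~2 points, it maps each edge isometrically onto
its image. It is a \emph{faithful tropicalization} of $\Gamma$ if, in addition,
$\Gamma \to \varphi(\Gamma)$ is a homeomorphism.
\end{Definition}

A faithful tropicalization of an enlargement of $\Gamma$ is, by restriction, a
faithful tropicalization of $\Gamma$.

\section{Slopes of global sections}
\label{sec:slopes}

In this section, $L$ is a line bundle of degree $d$ over $X$. We prove the
statements (A) and (B) of the introduction.

\subsection{Sections with many slopes}

\begin{Proposition}
\label{prop:slopes}
Let $H \subset H^0(X,L)$ be a subspace of dimension $r+1$, let $s_0 \in H$ be
nonzero, and let $\Gamma$ be a skeleton with an end at each zero of $s_0$. Then
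there are nonzero $s_1, \ldots, s_N \in H$ such that, for every $x \in \Gamma$
and every $\zeta \in T_x\Gamma$, at least $r+1$ of the integers
$\partial_\zeta F_0, \ldots, \partial_\zeta F_N$ are distinct.
\end{Proposition}

\begin{proof}
There are finitely many edges, and adding sections does no harm. So it is enough
to treat the directions along one edge, with parameterization $\sigma_A$ and
length $\ell \leq \infty$. Put $W := \{s/s_0 \mid s \in H\}$. Since $s_0$ has no
zero on $A$, the elements of $W$ are analytic on $A$, and the Laurent
coefficients $a_n$ are linear forms on $W$.

\smallskip
{\bf Step 1.}
Fix $c \in [0,\ell]$ and a side of $c$ in $[0,\ell]$. For nonzero $f \in W$, the
function $t \mapsto -\log|f(\sigma_A(t))|$ is affine on some open interval that
adjoins $c$ on that side. (For $c = \infty$, this means an interval
$(b,\infty)$.) Let $\nu(f)$ be its slope there. The interval is uncountable, so
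some index $n$ attains the minimum in \eqref{eqn:laurent} at two of its points,
and this index must be $\nu(f)$. Hence
\begin{equation}
\label{eqn:coefficient}
  a_{\nu(f)}(f) \neq 0.
\end{equation}

Choose nonzero $f_0, \ldots, f_r \in W$ one after another, subject to
\[
  a_{\nu(f_i)}(f_j) = 0 \qquad \text{for all $i < j$}.
\]
This is possible because $f_j$ has to satisfy only $j < \dim(W)$ linear
conditions. By \eqref{eqn:coefficient}, the integers
$\nu(f_0), \ldots, \nu(f_r)$ are distinct. Thus the functions
$-\log|f_0|, \ldots, -\log|f_r|$ are affine with distinct slopes on an open
interval adjoining $c$ on the chosen side.

\smallskip
{\bf Step 2.}
The point $c$ and the one or two intervals attached to it in Step~1 form an open
neighborhood of $c$ in $[0,\ell]$. The space $[0,\ell]$ is compact, also when
$\ell = \infty$, so finitely many of these neighborhoods cover it. Every tangent
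direction along the edge then points into one of the finitely many intervals
involved. We take the sections $f_j s_0$ belonging to these intervals.
\end{proof}

\subsection{Widths along a fiber}
Let $s_0, \ldots, s_N$ be any nonzero global sections of $L$. The \emph{width}
of a tangent direction $\zeta$ of a skeleton is
\[
  w(\zeta) := \max_{0 \leq i \leq N} \partial_\zeta F_i
            - \min_{0 \leq i \leq N} \partial_\zeta F_i .
\]

\begin{Proposition}
\label{prop:width}
Let $x_1, \ldots, x_k$ be distinct points of a skeleton $\Gamma$ such that
$\varphi(x_1) = \cdots = \varphi(x_k)$, and let $\zeta_j \in T_{x_j}\Gamma$ for
$j = 1, \ldots, k$. Then
\[
  w(\zeta_1) + \cdots + w(\zeta_k) \leq d.
\]
\end{Proposition}

\begin{proof}
Let $\Sigma = \Sigma(V,Z)$ be an enlargement of $\Gamma$ such that $Z$ contains
the zeros of all the $s_i$. Theorem~\ref{thm:slope} then applies to each $F_i$
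on $\Sigma$. Define functions on $\Sigma$ by
\[
  G := \min_{0 \leq i \leq N} \bigl( F_i - F_i(x_1) \bigr),
  \qquad
  \mu(x) := - \sum_{\zeta \in T_x\Sigma} \partial_\zeta G .
\]

\smallskip
{\bf Step 1.}
We bound the sum of the values of $\mu$ from above. Subdivide $\Sigma$ at
finitely many points so that $G$ is affine on each edge. Then $\mu$ vanishes
away from the vertices. In $\sum_x \mu(x)$, the two contributions of each
bounded edge cancel, and only the slopes on the unbounded edges remain. By
Theorem~\ref{thm:slope}(3), the slope of $G$ on the unbounded edge toward
$P \in Z$ is $\min_i \ord_P(s_i/s_0) \geq -\ord_P(s_0)$. Therefore
\begin{equation}
\label{eqn:total}
  \sum_{x \in \Sigma} \mu(x) \leq \sum_{P \in Z} \ord_P(s_0) = d.
\end{equation}

\smallskip
{\bf Step 2.}
We bound $\mu$ from below. Let $x \in \Sigma$, and let $i$ be any index that
attains the minimum defining $G(x)$. By Theorem~\ref{thm:slope}(2),
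\begin{equation}
\label{eqn:local}
  \mu(x) = \sum_{\zeta \in T_x\Sigma}
  \bigl( \partial_\zeta F_i - \partial_\zeta G \bigr).
\end{equation}
The function $F_i - F_i(x_1) - G$ is nonnegative and vanishes at $x$, so every
term of this sum is nonnegative. In particular, $\mu \geq 0$ on $\Sigma$.

At $x = x_j$, \emph{every} index attains the minimum, because
$\varphi(x_j) = \varphi(x_1)$. Hence
$\partial_{\zeta_j} G = \min_i \partial_{\zeta_j} F_i$, and in \eqref{eqn:local}
we may use an index $i$ for which $\partial_{\zeta_j} F_i$ is largest. The term
of $\zeta_j$ is then $w(\zeta_j)$, so that $\mu(x_j) \geq w(\zeta_j)$. Together
with $\mu \geq 0$ and \eqref{eqn:total}, this gives
$\sum_j w(\zeta_j) \leq \sum_j \mu(x_j) \leq d$.
\end{proof}

\section{Faithful tropicalization of skeleta}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Fix a nonzero $s_0 \in H$. Replacing $\Gamma$ by an enlargement, we may assume
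that it has an end at each zero of $s_0$. Since $\dim(H) \geq 2$, we have
$d \geq 1$, so there is at least one end. As $\Gamma$ is connected, it follows
that $T_x\Gamma \neq \emptyset$ for all $x \in \Gamma$. Take
$s_1, \ldots, s_N \in H$ as in Proposition~\ref{prop:slopes}.

\smallskip
{\bf Step 1.}
We show that $\varphi$ is unimodular on $\Gamma$. By
Proposition~\ref{prop:enlarge} and Theorem~\ref{thm:slope}(1), we can subdivide
$\Gamma$ at finitely many type~2 points so that, on each edge, $\varphi$ has the
form $t \mapsto b + t(n_1, \ldots, n_N)$ with $n_i \in \ZZ$. Fix an edge, and
let $\zeta$ be the direction of increasing $t$ at one of its interior points. At
least $r+1 \geq 2$ of the slopes $0, n_1, \ldots, n_N$ are distinct, and all of
them are multiples of $m := \gcd(n_1, \ldots, n_N)$. Thus $m \geq 1$ and
$w(\zeta) \geq mr$. Proposition~\ref{prop:width} with $k = 1$ gives
$mr \leq d < 2r$, whence $m = 1$.

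\smallskip
{\bf Step 2.}
We show that $\varphi$ is injective on $\Gamma$. Every tangent direction of
$\Gamma$ has width at least $r$. If two distinct points of $\Gamma$ had the same
image, then Proposition~\ref{prop:width} with $k = 2$ would give $2r \leq d$,
contrary to the assumption.

\smallskip
Finally, $\varphi$ is continuous, and by Step~1 its restriction to each of the
finitely many edges is a closed map to $\RR^N$. So $\varphi|_\Gamma$ is a closed
continuous injection, and hence a homeomorphism onto its image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d := \deg(L) \geq 2g+1$ and $H := H^0(X,L)$. The Riemann--Roch theorem
gives $r = d - g \geq 1$, and $2r - d = d - 2g > 0$. Thus
Theorem~\ref{thm:series} applies.
\end{proof}

\section{Complementary results}
\label{sec:complementary}

Theorem~\ref{thm:best} follows from Theorem~\ref{thm:main} and the next
proposition. The use of double covers is suggested by the examples for $g = 1,2$
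in \cite[\S8.1]{KY}.

\begin{Proposition}
\label{prop:optimal}
For every $g \geq 0$, there are a curve $X$ of genus $g$ over $K$, a skeleton
$\Gamma$ of $X^{\an}$, and a line bundle $L$ of degree $2g$ that admits no
faithful tropicalization of $\Gamma$.
\end{Proposition}

\begin{proof}
For $g = 0$, take $L = \OO_{\PP^1}$ and any skeleton with an end; every
$\varphi$ is constant.

For $g \geq 1$, let $\pi \colon X \to \PP^1$ be a separable double cover with
$X$ of genus $g$. One can take $y^2 = p(u)$ with $p$ squarefree of degree $2g+1$
if $\operatorname{char}(K) \neq 2$, and $y^2 + y = u^{2g+1}$ if
$\operatorname{char}(K) = 2$. Choose the coordinate $u$ on $\PP^1$ so that
$\pi^{-1}(0)$ consists of two points $P \neq P'$, and let $\Gamma$ be a skeleton
with ends at $P$ and $P'$. The line bundle $L := \pi^*\OO_{\PP^1}(g)$ has degree
$2g$, so $h^0(L) = g+1$, and all of its global sections come from $\PP^1$.

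Let $s_0, \ldots, s_N$ be nonzero global sections of $L$. We can write
$s_i/s_0 = u^{n_i} h_i(u)$, where $n_i \in \ZZ$ and $h_i$ is a rational function
with neither a zero nor a pole at $0$. On a neighborhood $U$ of $\{P,P'\}$ in
$X^{\an}$ we have $|h_i(u) - h_i(0)| < |h_i(0)|$ for all $i$, and hence
\[
  F_i = -n_i \log|u| + v_K(h_i(0)) \qquad \text{on $U \cap \Gamma$}.
\]
So on $U \cap \Gamma$ the map $\varphi$ depends only on $|u|$. Along both ends,
$|u|$ is continuous and positive and tends to $0$. Every sufficiently small
positive value of $|u|$ is therefore taken within $U$ in the interior of each of
the two ends. Thus $\varphi$ is not injective on $\Gamma$.
\end{proof}

\begin{Remark}
In these examples $r = g$ and $d = 2r$. Hence the inequality $d < 2r$ in
Theorem~\ref{thm:series} is also optimal, for every $r \geq 1$.
\end{Remark}

\end{document}
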